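\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Concordance, 1-loop clovers and the Hopf link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57K16, 57N70}
\keywords{Ribbon concordance, invertible concordance, clovers, claspers}

\begin{abstract}
Garoufalidis and Levine proved that a knot stays in its concordance class
under surgery on a simple clover with a loop. We give a short
three-dimensional proof, which uses only handle slides and the cancellation
of a $0$-framed meridian, and which produces a ribbon concordance. The same
lemma shows that their theorem on invertible concordance holds without its
restriction on forks.
\end{abstract}

\maketitle

\section{Introduction}

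\subsection{History}

Clovers, also called claspers, are due to Goussarov \cite{Gu} and Habiro
\cite{H}; our terminology is that of \cite{GGP}. A clover $G$ in the
complement of a knot $K\subset S^3$ is an embedded framed unitrivalent graph
with a framed circle, called a \emph{leaf}, attached at each univalent
vertex. It determines a framed link, and surgery on that link gives a pair
$(S^3,K)_G$. By a \emph{loop} of $G$ we mean a cycle of the unitrivalent
graph, so leaves do not count as loops.

Let $\mathfrak c^1$ be the class of clovers in which every component has a
loop and the leaves are \emph{simple}: they bound disjoint disks, each
meeting $K$ once and having interior disjoint from $G$. Since the surgery is
meant to return $S^3$, it is understood that the leaves are $0$-framed and
that every component has one. The same symbol denotes the equivalence
relation which these surgeries generate on the set $\mathcal K$ of knots in
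$S^3$. Garoufalidis and Levine proved:

\begin{theorem}[{\cite[Theorem 5]{GL}}]\label{thm.GL}
Knots in $\mathcal K$ which are $\mathfrak c^1$-equivalent are smoothly
concordant.
\end{theorem}

Their argument, which develops one of Levine \cite{Le}, first orients all
the edges of $G$ so that no trivalent vertex is a source or a sink and all
legs point outward. The orientation divides the surgery link into two
unlinks. From these they build a $4$-manifold containing the concordance,
and this manifold must then be recognized as $I\times S^3$.

Conant and Teichner \cite[Theorem 5]{CT} gave a second proof, which applies
to links and yields a ribbon concordance. They cut $G$ down to a tree and
apply their theorem converting tree claspers into grope cobordisms. A cap
coming from one of the cut edges is then pushed into the fourth dimension,
and iterated surgery on it turns the grope into an annulus. According to
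\cite{GL}, Habiro also knew Theorem \ref{thm.GL}.

There is a finer relation, due to Sumners \cite{Su}. Write $K\le K'$ if
there are concordances from $K$ to $K'$ and from $K'$ back to $K$ whose
union is diffeomorphic to the product $(I\times S^3,I\times K)$. This
relation, \emph{invertible concordance}, is transitive, and the knots lying
above the unknot are the double-slice knots. A \emph{fork} of a clover is a
trivalent vertex adjacent to two univalent ones.

\begin{theorem}[{\cite[Theorem 6]{GL}}]\label{thm.nf}
If $G\in\mathfrak c^1$ has no forks and $(S^3,K)_G\cong(S^3,K')$, then
$K\le K'$.
\end{theorem}

\subsection{Statement of the results}

Our main purpose is to give a simpler proof of Theorem \ref{thm.GL}. It
costs nothing to allow links and to weaken the condition on the leaves. As
in \cite{GGP}, call a leaf \emph{trivial} if it is $0$-framed and bounds a
disk in $S^3$ whose interior misses $G$. This disk may cross $K$ any number
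of times, so simple leaves are trivial. A concordance from $K$ to $K'$ is
\emph{ribbon} if, read in that direction, it has only minima and saddles.

\begin{theorem}\label{thm.ribbon}
Let $K\subset S^3$ be an oriented link and let $G\subset S^3-K$ be a clover,
each component of which has a loop and a trivial leaf. Then
$(S^3,K)_G\cong(S^3,K')$ for a link $K'$, and there is a ribbon concordance
from $K$ to $K'$.
\end{theorem}

Theorem \ref{thm.GL} is an immediate consequence. The lemma behind Theorem
\ref{thm.ribbon} also removes the hypothesis on forks from Theorem
\ref{thm.nf}, a statement we have not seen in the literature.

\begin{theorem}\label{thm.inv}
In the situation of Theorem \ref{thm.ribbon} we have $K\le K'$. In
particular, surgery on any clover of class $\mathfrak c^1$ turns the unknot
into a double-slice knot.
\end{theorem}

\subsection{Plan of the proof}

Choose one edge on a loop of $G$. It contributes two components $a,b$ to the
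surgery link, and we perform the surgery on all the other components first.
These cancel in pairs as soon as any one of $K$, $a$, $b$ is ignored.
Ignoring $K$ shows that $a\cup b$ is a Hopf link. Ignoring $a$ shows that
$b$ is an unknot split from $K$. To cancel the Hopf link we slide $K$ over
$b$ a number of times, and so $K'$ is a band sum of $K$ with a split unlink.
This is Theorem \ref{thm.ribbon}. No orientation of the graph, grope or
handle decomposition of a $4$-manifold is needed.

Ignoring $b$ shows that $a$ is split from $K$ as well, and Theorem
\ref{thm.inv} follows from this symmetry.

Three ingredients come from earlier work. Cancellation in pairs is the
standard reason why a clover with a trivial leaf does not change the ambient
manifold \cite[Section 2.3]{GGP}. That a single cut edge suffices is already
visible in the use of a single cap in \cite{CT}. The construction in Section
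\ref{sub.inv}, which pushes spanning disks to opposite sides of a level, is
taken from \cite{GL}.

\section{Proofs}

Everything is smooth, and diffeomorphisms preserve orientations and
framings.

\subsection{The surgery link}

We recall the framed link $L$ of a clover $G$ (see \cite[Section 2.3]{GGP}
or \cite[Section 2.3]{Le}). Thicken $G$, away from $K$, using a ball for
each trivalent vertex and a tube for each edge. There is one component of
$L$, which we call a \emph{ring}, for each end of each edge. At a univalent
vertex the ring is the leaf. At a trivalent vertex the three rings are
$0$-framed Borromean rings in the ball. The two rings of an edge are
\emph{partners}: each sends a finger into the tube, and the two fingers form
a simple clasp.

In the usual diagram of the Borromean rings, with the fingers leaving from
the three outer arcs, of any two rings one lies entirely above the other.
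This gives the only property of them that we use:

\begin{itemize}
\item[(B)] Once a ring at a trivalent vertex has been deleted, the remaining
rings at that vertex can be pulled back to the mouths of their own tubes, by
an isotopy inside the ball. Each then is a small $0$-framed meridian of its
partner, if the partner is present.
\end{itemize}

We also need the following standard move, called $K_5$ in
\cite[Section 2.1]{GGP}.

\begin{itemize}
\item[(C)] Let $x,y$ be components of a framed link. Suppose that $x$ is
$0$-framed and bounds a disk $D$ which meets the rest of the link only in
one transverse point of $y$. Then $x$ and $y$ can be deleted without
changing the result of surgery, and nothing is altered outside a thin
neighborhood $V$ of $D\cup y$.
\end{itemize}

Indeed, $V$ is a solid torus with core $y$, and $x$ is parallel, with its
framing, to a meridian $\mu\subset\partial V$. Surgery on $y$ gives a solid
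torus in which $\mu$ is a longitude and $x$ is a core. Surgery on $x$ then
gives a solid torus in which $\mu$ bounds a disk again, that is, a copy of
$V$ rel boundary.

\subsection{Proof of Theorem \ref{thm.ribbon}}\label{sub.ribbon}

We may treat the components of $G$ one at a time. This is because ribbon
concordances can be stacked, and the disk of a trivial leaf misses the other
components and so survives surgery on them. Assume then that $G$ is
connected.

Fix an edge $e$ lying on a loop, and let $a,b$ be its two rings. Let $N$ be
the result of surgery on $L-(a\cup b)$. It contains $K$ and the framed knots
$a,b$, and surgery on $a\cup b$ turns $(N,K)$ into $(S^3,K)_G$.

\begin{lemma}\label{lem.hopf}
With this notation:
\begin{enumerate}
\item $(N,a\cup b)\cong(S^3,H)$, where $H$ is the $0$-framed Hopf link.
\item $(N,K\cup b)\cong(S^3,K\sqcup O)$, where $b$ corresponds to a
$0$-framed unknot $O$ split from $K$. The same holds with $a$ in place of
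$b$.
\end{enumerate}
\end{lemma}

Let us deduce the theorem before proving the lemma. Identify $N$ with $S^3$
by (1). Then $a\cup b$ is a $0$-framed Hopf link, and $K$ becomes a link $J$
in its complement. By (2), $J$ has the link type of $K$, and $b$ bounds a
disk $E$ disjoint from $J$.

Let $D$ be a disk bounded by $a$ which meets $b$ once, and which meets $J$
transversely, say in $m$ points. Join these points to $D\cap b$ by arcs in
$D$, disjoint except at their common endpoint, and slide $J$ over $b$ along
each arc. Each slide is an isotopy in the surgered manifold and removes one
point of $J\cap D$. The resulting link $K'$ misses $D$, so (C) deletes $a$
and $b$ without affecting it. Thus $(S^3,K)_G\cong(S^3,K')$.

By construction, $K'$ is obtained from $J$ and $m$ parallel copies of $b$ by
joining each copy to $J$ with one band. Since $b$ is $0$-framed, the copies
bound disjoint parallels of $E$, and these miss $J$. Taking the $m$ disks as
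minima and the $m$ bands as saddles, we obtain a ribbon concordance from $J$
to $K'$. \qed

\begin{proof}[Proof of Lemma \ref{lem.hopf}]
Call a trivalent vertex \emph{open} if one of its rings has been deleted.
Suppose that $v$ is open and that $f\ne e$ is an edge at $v$ whose rings are
still present. By (B), a ring of $f$ at $v$ is a small $0$-framed meridian
of its partner. So (C) deletes both rings of $f$, with no effect on $K$, $a$
or $b$. The other end of $f$, if it is trivalent, is now open too.

Repeat this step for as long as possible. Because $e$ lies on a loop, $G-e$
is connected. Hence, if one vertex is open at the start, then at the end
every trivalent vertex is open and all of $L-(a\cup b)$ has been deleted. By
(B), whatever is present of $a\cup b$ can then be pulled into a neighborhood
of the tube of $e$, which is a ball disjoint from $K$. There it is a
$0$-framed Hopf link if both rings are present, and a $0$-framed unknot if
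only one is.

It remains to open a first vertex. In (2) one of $a,b$ is omitted, so its
vertex is open from the outset. In (1) it is $K$ that is omitted. The disk
of a trivial leaf then meets nothing except the partner of that leaf, which
it meets once. Deleting this pair by (C) opens the adjacent vertex.
\end{proof}

\begin{remark}
The smallest case shows the whole mechanism. Let $G$ have one trivalent
vertex, one loop $e$ and one leaf $\ell$, with partner $x$. Then $N$ is
obtained by surgery on $x\cup\ell$. If we ignore $K$, then $\ell$ is a
meridian of $x$. If we ignore $a$ or $b$, then $x$ is a meridian of $\ell$.
The same pair therefore cancels in different ways, and these give the
different identifications of $N$ with $S^3$ in Lemma \ref{lem.hopf}.
\end{remark}

\subsection{Proof of Theorem \ref{thm.inv}}\label{sub.inv}

Since $\le$ is transitive, we may again take $G$ to be connected. Let
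$J\cup a\cup b\subset S^3$ be as in Section \ref{sub.ribbon}. By Lemma
\ref{lem.hopf}(2), the knots $a$ and $b$ bound disks $E_a$ and $E_b$ in
$S^3-J$.

Place these disks at level $0$ of $[-1,1]\times S^3$. Push the interior of
$E_a$ below that level and the interior of $E_b$ above it. The disks are now
disjoint from each other and from $[-1,1]\times J$. Let
$h_a\subset[-1,0]\times S^3$ and $h_b\subset[0,1]\times S^3$ be thin tubular
neighborhoods of them, and put
\[
W_-=\overline{([-1,0]\times S^3)-h_a}\,\cup h_b,
\qquad
W_+=\overline{([0,1]\times S^3)-h_b}\,\cup h_a .
\]
The union of $W_-$ and $W_+$ is $[-1,1]\times S^3$. Their intersection is
the result of $0$-surgery on $a\cup b$, and $[-1,1]\times J$ crosses it in
$0\times J$, which there is the link $K'$.

The manifold $W_-$ is $[-1,0]\times S^3$ with a $1$-handle, represented by
$a$ as a dotted circle, and a $2$-handle attached along $b$
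\cite[Section 5.4]{GS}. Its diffeomorphism type does not depend on the
choice of $E_a$, since any two disks in $S^3$ bounded by $a$ are isotopic
rel boundary. As $a\cup b$ is a Hopf link, the two handles cancel, and
$W_-\cong I\times S^3$. Exchanging $a$ with $b$ and reflecting the interval
shows that $W_+\cong I\times S^3$.

Thus $(W_-,[-1,0]\times J)$ is a concordance from $K$ to $K'$, and
$(W_+,[0,1]\times J)$ is a concordance from $K'$ to $K$. Their union is the
product concordance, so $K\le K'$. \qed

\end{document}
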